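\documentclass[reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\e}{\mathrm e}
\newcommand{\tO}{\widetilde O}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Po}{\mathrm{Po}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\head}[1]{\par\medskip\noindent\textbf{#1}}

\title{Hitting times for random geometric graphs with many choices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

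\begin{abstract}
Random points arrive in the unit torus $\mathbb T^d$, $d\ge2$, in batches of size $b$. An agent who knows the whole sequence keeps one point from each batch, and kept points at distance at most $r$ are joined by an edge. For $b=2$ and $r\to0$, Ignasiak and Lichev showed that the agent can typically achieve and maintain $k$-connectivity from the first moment when every batch contains a vertex of degree at least $k$, and Hamiltonicity from the same moment for $k=2$. They asked what happens for $b\ge3$.

We show that their hitting time result holds with high probability if and only if $b=o((\log(1/r))^{1-1/d})$. More precisely, for all $2\le b\le r^{-d/3}$, it holds with probability $\exp(-c_db^d/(\log(1/r))^{d-1})+o(1)$ for an explicit constant $c_d$.

We also find the hitting time that replaces the degree condition. For all $2\le b=o(\log(1/r))$, with high probability, a $k$-connected selection exists as soon as some $k$-connected subgraph meets every batch, and a Hamiltonian selection exists as soon as some $2$-connected subgraph does.
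\end{abstract}

\maketitle

\section{Introduction}

The random geometric graph, which goes back to Gilbert~\cite{Gil61}, joins two random points of a metric space whenever they are within distance $r$. In dimension at least two, the last obstructions to its connectivity are vertices of small degree. Penrose~\cite{Pen97,Pen99} proved that, as $r$ grows, the graph typically becomes $k$-connected exactly when its minimum degree reaches $k$. D\'iaz, Mitsche and P\'erez~\cite{DMP07} located the threshold for Hamiltonicity. The corresponding hitting time theorem is due to Balogh, Bollob\'as, Krivelevich, M\"uller and Walters~\cite{BBKMW11} and to M\"uller, P\'erez-Gim\'enez and Wormald~\cite{MPW11}. Recently, Hu~\cite{Hu26} studied connectivity hitting times on spheres of growing dimension.

A second line of research, originating in load balancing~\cite{ABKU99}, asks how a random process changes when an agent picks one of several random options at each step. For graphs built edge by edge, the dependence on the number of options is well understood in the case of Hamiltonicity. Krivelevich, Lubetzky and Sudakov~\cite{KLS10} treated the sub-logarithmic and the super-logarithmic regime, and Anastos~\cite{Ana22} settled the logarithmic one. M\"uller and Sp\"ohel~\cite{MS15} introduced a geometric version, in which the options are random points, and studied how long a giant component can be avoided.

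Ignasiak and Lichev~\cite{IL25} considered connectivity and Hamiltonicity in this geometric model with two options. Their main result on the offline process, where the agent sees all points in advance, says that both properties can be achieved as soon as an obvious degree condition allows it. The proof rests on a detailed description of the sparse regions of the graph. These regions grow with the number $b$ of options, and the case $b\ge3$ is left open in~\cite[Section~6]{IL25}.

In this paper we solve the offline problem for every fixed $b$, and we determine exactly how fast $b$ may grow before the degree condition stops being sufficient. The breakdown occurs well before the logarithmic scale. It is caused by pairs of very close vertices with few neighbours. Beyond this point a different hitting time takes over, and we show that it is the correct one whenever $b$ is sub-logarithmic.

\subsection{Notation}\label{sec:notation}

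\head{General notation.} The integers $d\ge2$ and $k\ge1$ are fixed.\footnote{On the circle, connectivity is governed by gaps longer than $r$, which outlive the isolated vertices. We do not consider this case.} Asymptotic notation refers to $r\to0$, and \emph{whp} means with probability tending to one. We write $[m]=\{1,\dots,m\}$ and omit roundings that do not matter. The closed ball with centre $x$ and radius $\rho$ is $B(x,\rho)$, and $\theta_d$ is the volume of the unit ball in $\mathbb R^d$. A graph is \emph{$k$-connected} if it has more than $k$ vertices and stays connected after the deletion of any $k-1$ of them.

\head{Model-specific notation.} Let $b=b(r)\ge2$, and let $X_{i,j}$, for $i\ge1$ and $j\in[b]$, be independent uniform points of $\mathbb T^d=\mathbb R^d/\mathbb Z^d$. The $i$-th \emph{batch} is $\cB_i=\{X_{i,1},\dots,X_{i,b}\}$. For a finite set $S$, the graph $G(S)$ joins the points of $S$ at distance at most $r$. We set $V_t=\cB_1\cup\dots\cup\cB_t$ and $G_t=G(V_t)$, so $G_t$ has $bt$ vertices.

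A \emph{transversal} of the first $t$ batches is a set $S\subseteq V_t$ with exactly one point in each of them. It is called $k$-connected or Hamiltonian if $G(S)$ is. A \emph{choice set} $CS$ contains exactly one point of every batch, and $\mathbf X_t(CS)=CS\cap V_t$.

\subsection{Main results}\label{sec:results}

We compare the two hitting times
\begin{align*}
\tau_{b,k}&=\min\{t\ge1:\text{each of $\cB_1,\dots,\cB_t$ contains a vertex of degree at least $k$ in $G_t$}\},\\
\sigma_{b,k}&=\min\{t>k:\text{some $k$-connected subgraph of $G_t$ meets each of $\cB_1,\dots,\cB_t$}\}.
\end{align*}
Clearly $\tau_{b,k}\le\sigma_{b,k}$. There is no $k$-connected transversal before time $\sigma_{b,k}$, and no Hamiltonian one before time $\sigma_{b,2}$. Our first theorem gives the probability that the degree condition is sufficient. Set
\begin{equation}\label{eq:kappa}
\kappa=\kappa(b,r)=d!\left(\frac{\theta_d}{\theta_{d-1}}\right)^d\frac{b^d}{(d\log(1/r))^{d-1}}.
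\end{equation}

\begin{theorem}\label{thm:1}
Let $2\le b\le r^{-d/3}$. Each of the following events has probability $\e^{-\kappa}+o(1)$:
\begin{enumerate}[(a)]
\item $\tau_{b,k}=\sigma_{b,k}$;
\item the first $\tau_{b,k}$ batches have a $k$-connected transversal;
\item there is a choice set $CS$ such that $G(\mathbf X_t(CS))$ is $k$-connected for every $t\ge\tau_{b,k}$.
\end{enumerate}
For $k=2$, the same holds with `Hamiltonian' in place of `$k$-connected' in (b) and (c). In particular, these events hold whp if and only if $b=o((\log(1/r))^{1-1/d})$.
\end{theorem}

The case $b=2$ is \cite[Theorem~1.2]{IL25}, of which we obtain a new proof. The limiting probability does not depend on $k$. In the plane it equals $\exp(-\pi^2b^2/(4\log(1/r)))$.

The second theorem shows that $\sigma_{b,k}$ remains the right hitting time on a much wider range. The subgraph in the definition of $\sigma_{b,k}$ may use all points of a batch, so the theorem says that the restriction to one point per batch causes no delay.

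\begin{theorem}\label{thm:2}
Let $2\le b=o(\log(1/r))$.
\begin{enumerate}[(a)]
\item Whp the first $t$ batches have a $k$-connected transversal for every $t\ge\sigma_{b,k}$, and a Hamiltonian transversal for every $t\ge\sigma_{b,2}$. Moreover, whp
\[\sigma_{b,k}=(1+o(1))\frac{d\log(1/r)}{\theta_d\,b^2r^d}.\]
\item If $b=O((\log(1/r))^{1-1/d})$, then whp there is a choice set $CS$ such that $G(\mathbf X_t(CS))$ is $k$-connected for every $t\ge\sigma_{b,k}$. Likewise, whp there is a choice set $CS$ such that $G(\mathbf X_t(CS))$ is Hamiltonian for every $t\ge\sigma_{b,2}$.
\end{enumerate}
\end{theorem}

Thus $b$ choices reduce the number of vertices needed by a factor of about $b^2$. The condition $b=o(\log(1/r))$ says precisely that the mean degree of $G_t$ diverges at the time given in (a).

\head{Outline of the proofs.} Following~\cite{BBKMW11,IL25}, we tessellate the torus into small cells and find a connected \emph{sea} of cells with many points. We do not classify the sparse regions. Instead, we observe that almost every batch has a point with easy access to the sea. The remaining \emph{hard} batches are so few that their points are far apart, and each can be attached by a local gadget without conflicts.

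When $b\gg\sqrt{\log(1/r)}$, a transversal has fewer points than there are cells, so it cannot occupy the whole sea. We therefore build a thin connected \emph{skeleton} of cells that comes close to every batch which is not hard. A version of Hall's condition, valid for all small connected families of cells at once, lets us fill the skeleton with points from distinct batches. An exchangeability argument shows that the property defining $\sigma_{b,k}$ is not lost later. This gives Theorem~\ref{thm:2}(a). For part (b), the gadgets must respect the order of arrival, and the skeleton is gradually extended to the whole torus.

For Theorem~\ref{thm:1}, let $\lambda$ be the density of points when $r$ is rescaled to $1$. Being outside the giant $k$-connected subgraph is more likely than having degree below $k$ by a factor of $1+(\alpha+o(1))\lambda^{1-d}$, for a constant $\alpha=\alpha(d)$. For a whole batch this factor is raised to the power $b$ and becomes $\e^\kappa$. A Poisson approximation then shows that the last obstruction is a degree obstruction with probability $\e^{-\kappa}$. For $k=1$, the correction $\lambda^{1-d}$ is the relative frequency of components of order two. Its order was found by Alexander~\cite{Ale93}, and the constant $\alpha$ by Penrose and Yang~\cite{PY22}.

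\head{Plan of the paper.} Section~\ref{sec:prelim} collects preliminary results, and Section~\ref{sec:sea} describes the sea. In Section~\ref{sec:skeleton} we construct the skeleton and prove Theorem~\ref{thm:2}(a). Theorem~\ref{thm:2}(b) and Theorem~\ref{thm:1} are proved in Section~\ref{sec:window}. Section~\ref{sec:conclusion} contains some open problems.

\section{Preliminaries}\label{sec:prelim}

From now on we rescale by $1/r$. The torus has volume $n=r^{-d}$ and the radius of connectivity is $1$. An arbitrary point of the torus is called a \emph{location}. We write $\theta=\theta_d$, $\tau=\tau_{b,k}$, $\sigma=\sigma_{b,k}$ and
\[\ell=\log n,\quad R=\ell^2,\quad \lambda(t)=\frac{bt}{n},\quad t_*=\frac{n\ell}{\theta b^2},\quad \lambda_*=\lambda(t_*)=\frac{\ell}{\theta b},\quad \alpha=\frac{d!\,\theta}{\theta_{d-1}^d}.\]
Then $\kappa=\alpha b\lambda_*^{1-d}$. The notation $\tO$ hides a bounded power of $\ell$. Implicit constants may depend on $d$, $k$ and the constant $\eta$ introduced below.

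\subsection{Geometric preliminaries}

For $\dist(u,v)=x\le 1$, let $\psi(x)=\Vol(B(u,1)\setminus B(v,1))$. This is the volume of a central slab of width $x$ in the unit ball, so $\psi(x)\sim\theta_{d-1}x$ as $x\to0$. Fix $\delta=\delta(d)\in(0,1/2)$ such that
\begin{equation}\label{eq:delta}
\psi(x)\ge\theta_{d-1}x/2\ge8\theta x^d\qquad\text{for all }x\le\delta.
\end{equation}
The next lemma uses the half-balls and half-cylinders of~\cite[Section~4.1.2]{IL25}; see also~\cite[Proposition~5.15]{Pen03}.

\begin{lemma}\label{lem:vol}
There is $c_0=c_0(d)>0$ with the following property. Let $U\subseteq\mathbb R^d$ be compact and non-empty, and let $\rho\in[0.9,1]$. Then the set of points outside $U$ and within distance $\rho$ of $U$ has volume at least $\theta\rho^d$. If $\diam(U)\ge\delta$, it has volume at least $\theta\rho^d+c_0$.
\end{lemma}

\begin{proof}
Choose the first axis along a diameter of $U$. The two half-balls of radius $\rho$ beyond the ends of this diameter avoid $U$, which gives the first bound. Let $w\in U$ have maximal second coordinate. If $\diam(U)\ge\delta$, the slab between the two half-balls contains a half-cylinder lying above $w$ and inside $B(w,\rho)$. It is the product of an interval of length $\delta/4$ and a $(d-1)$-dimensional half-ball of radius $1/2$. Its interior avoids $U$.
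\end{proof}

Fix $\eta\in(0,1/100)$ with $5\eta\theta\le c_0$. Tessellate the torus into closed cubes, called \emph{cells}, of side $s\in[s_0/2,s_0]$. Here the constant $s_0$ is so small that $\rho:=1-2s\sqrt d$ is positive and satisfies $\rho^d\ge1-\eta$. Each location is assigned to one cell containing it. A family of cells is \emph{connected} if it is connected through common faces, and \emph{$*$-connected} if it is connected through common points. We use the following result of Kesten~\cite{Kes86}; see also Tim\'ar~\cite{Tim13}.

\begin{lemma}\label{lem:kesten}
Let $A$ be a finite $*$-connected family of cells in $\mathbb R^d$. The cells that touch $A$ and lie in the infinite connected component of the complement of $A$ form a connected family.
\end{lemma}

Two cells are \emph{linked} if their union has diameter at most $1$. Every cell is linked to itself. If a location is within distance $\rho$ of a cell, then its own cell is linked to that cell. We speak of \emph{link-paths} and \emph{link-connected} families in the obvious sense. A location is \emph{docked} to a family $\cK$ if its cell is linked to a cell of $\cK$. Let $\Delta$ be the number of cells linked to a given cell, and set
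\[M=2\Delta+k+6,\qquad M'=M+d+4.\]
Part (b) of the following lemma is the tree traversal argument of~\cite{BBKMW11,DMP07,MPW11}.

\begin{lemma}\label{lem:assemble}
Let $\cK$ be a non-empty link-connected family of cells, and let $S$ be a finite set of points.
\begin{enumerate}[(a)]
\item If every cell of $\cK$ contains more than $k$ points of $S$ and all points of $S$ are docked to $\cK$, then $G(S)$ is $k$-connected.
\item Let $P_1,\dots,P_m$ be disjoint paths in $G(S)$, and let $Q_1,\dots,Q_m$ be disjoint link-paths in $\cK$, where $m\ge0$. Suppose that the ends of $P_i$ lie in cells linked to the respective ends of $Q_i$. Suppose also that the points of $S$ outside the paths are docked to $\cK$, and that every cell of $\cK$ contains at least $2\Delta+4$ of them. Then $G(S)$ is Hamiltonian.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), delete $k-1$ points. The surviving points in the cells of $\cK$ induce a connected graph, and every other surviving point has a neighbour among them.

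For (b), extend $P_i$ by walking backwards along $Q_i$, using one new point in each cell. Both ends of the extended path are adjacent to all other points in the first cell of $Q_i$. Assign the path to that cell. Next, set aside $2\Delta+3$ unused points in each cell of $\cK$. In every cell of the torus, the points that are still unused form a clique. If there are any, list them as a path and assign it to a linked cell of $\cK$. Each cell receives at most $\Delta+1$ paths.

Walk around a spanning tree of $\cK$, visiting each cell at most $\Delta$ times. Use one of the points set aside at every visit except the first. At the first visit, run through the remaining ones, of which there are at least $\Delta+4$, and insert the assigned paths between consecutive points. The result is a Hamilton cycle.
\end{proof}

\subsection{From Poisson probabilities to batches}

Given boundedly many times $0=w_0<w_1<\dots<w_h$, call the sets $V_{w_i}\setminus V_{w_{i-1}}$ \emph{layers}. We only use layers whose size is $n$ up to a factor of $\tO(1)$ in either direction. A property of a location $v$ is \emph{local} if it is determined by $v$ and by the intersections of the layers with $B(v,R)\setminus\{v\}$. Its \emph{Poisson probability} is the probability that a uniformly random location has the property when the layers are replaced by independent homogeneous Poisson processes with the same mean sizes.

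To \emph{condition on the layers} is to reveal them as unlabelled sets. This determines all local properties. Each layer is then split into its batches uniformly at random, independently of the other layers.

\begin{lemma}\label{lem:transfer}
Let $\pi_0\in[n^{-0.6},1]$.
\begin{enumerate}[(a)]
\item If a local property has Poisson probability $\pi\le\pi_0$, then with probability $1-O(n^{-0.1})$ the proportion of points having it in each layer is within $n^{-0.1}\pi_0$ of $\pi$.
\item Suppose that $b=\tO(1)$. Use boundedly many local properties to divide the locations into types. Call one type ordinary, and suppose that the others have total Poisson probability at most $\pi_0$. Let $E$ be a condition on the types in a batch that fails if some point is ordinary. Let $p_E$ be its probability for $b$ independent types with the Poisson law. If $I\subseteq[w_h]$, $|I|\to\infty$ and $|I|\pi_0^b=O(1)$, then
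\[\bbP(\text{no batch with index in $I$ satisfies $E$})=\e^{-|I|p_E}+o(1).\]
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a layer of size $N$ and a region of volume $\tO(1)$, and set aside at most two points of the layer. The number of other points in the region is binomial with parameters $N'=N-O(1)$ and $p=\tO(1/n)$. Both this variable and $\Po(Np)$ are $\tO(1)$ with probability $1-O(n^{-10})$. For $j=\tO(1)$, the ratio of their probabilities at $j$ is
\[\frac{N'(N'-1)\cdots(N'-j+1)}{N^j}(1-p)^{N'-j}\e^{Np}=1+\tO(1/n).\]
Given their number, the points in the region are independent and uniform in both models.

Let $Y$ count the points of a layer that have the property. Applying the comparison to one ball of radius $R$ gives $\bbE Y=N\pi+\tO(1)$. Applying it to two disjoint balls shows that pairs at distance more than $2R$ contribute at most $(1+\tO(1/n))N^2\pi^2+o(1)$ to $\bbE Y^2$. The other pairs contribute $\tO(\bbE Y+1)$, since with probability $1-O(n^{-10})$ every ball of radius $2R$ contains $\tO(1)$ points. Hence $\mathrm{Var}(Y)=\tO(N\pi_0)$, and Chebyshev's inequality gives (a).

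For (b), condition on layers that satisfy (a) for every type that is not ordinary. Fix $m$ batches and reveal their points one at a time. At every step, the conditional probability of each such type is within $2n^{-0.1}\pi_0$ of its Poisson probability. So all $m$ batches satisfy $E$ with probability $p_E^m+o(\pi_0^{mb})$. Thus the number of batches in $I$ that satisfy $E$ has $m$-th factorial moment $(|I|p_E)^m+o(1)$, and the method of moments applies.
\end{proof}

We often use two consequences for a single local property with Poisson probability $\pi$ and $b=\tO(1)$. If $|I|\max\{\pi,n^{-0.6}\}^b\to0$, then whp no batch in $I$ consists of points with the property. If $\pi\ge n^{-0.6}$, $\pi^b\to0$ and $|I|\pi^b\to\infty$, then whp some batch in $I$ does. The first follows from (a). For the second, apply (b) to a subset of $I$ of size $C\pi^{-b}$ and let $C\to\infty$.

\subsection{Vertices and pairs with few neighbours}\label{sec:low}

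A location $v$ is \emph{$t$-low} if it has at most $k-1$ neighbours in $V_t\setminus\{v\}$. A batch is $t$-low if all its points are. The Poisson probability of being $t$-low is
\[q(t)=\bbP\big(\Po(\theta\lambda(t))\le k-1\big).\]
Suppose that $b=o(\ell)$, so that $\lambda_*\to\infty$. For $|x|\le(\log\ell)^2$, define $t(x)$ by $t_*q(t(x))^b=\e^{-x}$. The derivative of $-\log\bbP(\Po(\mu)\le k-1)$ tends to $1$ as $\mu\to\infty$. Therefore
\begin{equation}\label{eq:times}
t(x)=(1+o(1))t_*\qquad\text{and}\qquad t(y)-t(x)=(1+o(1))(y-x)t_*/\ell.
\end{equation}
Note that $q(t(x))\ge n^{-0.6}$, as $b\ge2$. Set $t_-=t(-\tfrac12\log\ell)$ and $t_+=t((\log\ell)^2)$. The next proof follows that of~\cite[Lemma~4.2]{IL25}.

\begin{lemma}\label{lem:lower}
If $b=o(\ell)$, then whp $\tau>t_-$.
\end{lemma}

\begin{proof}
By a union bound, whp all points of $\cB_1$ are isolated in $G_{n^{0.9}}$. Since $q(t_*/2)^b=n^{-1/2+o(1)}$, Lemma~\ref{lem:transfer} shows that whp one of the first $n^{0.9}$ batches is $(t_*/2)$-low. Since $t_*q(t_-)^b\to\infty$, whp one of the first $t_*/2$ batches is $t_-$-low. A batch that is low at some time is low at all earlier times, so these three batches cover every $t\le t_-$.
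\end{proof}

Let $t\le t'$. We need three more local properties of a location $v$. In each of them, $u\ne v$ and $x=\dist(u,v)$.
\begin{itemize}
\item We call $v$ \emph{$t$-twinned} if it has exactly $k$ neighbours in $V_t$, the nearest one $u$ satisfies $x\le\delta$, and $B(u,1)\setminus B(v,1)$ contains no point of $V_t$.
\item Property $F(t,t')$ holds if there is $u\in V_{t'}$ with $x\le\delta$ such that each of $B(v,1)\setminus B(v,x)$ and $B(u,1)\setminus B(v,x)$ contains at most $k-1$ points of $V_t$.
\item Property $F'(t,t')$ holds if there is $u\in V_{t'}$ with $x\le\delta$ such that $B(v,1)\setminus B(v,x)$ contains at most $k-1$ points of $V_{t'}$, and $B(u,1)\setminus B(v,1)$ contains at most $k-1$ points of $V_t$.
\end{itemize}
If $v\in V_t$ is $t$-twinned, then $\{u,v\}$ has only $k-1$ neighbours. Hence
\begin{equation}\label{eq:blocked}
\text{a $t$-low or $t$-twinned vertex lies in no $k$-connected subgraph of $G_t$ of order above $k+1$.}
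\end{equation}
By the Mecke formula, the Poisson probability of being $t$-twinned, with $\lambda=\lambda(t)$, is
\begin{equation}\label{eq:twin}
\lambda\int_{|u|\le\delta}\e^{-\lambda(\theta+\psi(|u|))}\frac{(\lambda\theta(1-|u|^d))^{k-1}}{(k-1)!}\,du.
\end{equation}

\begin{lemma}\label{lem:pairs}
Let $b=o(\ell)$, and let $t\le t'$ both be $(1+o(1))t_*$. Being $t$-twinned and $F(t,t')$ both have Poisson probability $(\alpha+o(1))\lambda_*^{1-d}q(t)$. The Poisson probability of $F'(t,t')$ is $O(\lambda_*^{1-d}q(t'))$.
\end{lemma}

\begin{proof}
Take $v=0$, write $\lambda=\lambda(t)$ and substitute $u=y/\lambda$. Note that $\int_{\mathbb R^d}\e^{-\theta_{d-1}|y|}\,dy=\alpha$. Fatou's lemma applied to~\eqref{eq:twin} gives the lower bound for being twinned. A $t$-twinned location satisfies $F(t,t')$, so only the upper bounds for $F$ and $F'$ remain.

By the Mecke formula, we may bound each probability by $\lambda(t')$ times the integral over $u$ of the probability of the conditions imposed for this $u$. Let $A=B(v,1)\setminus B(v,x)$ and $L=B(u,1)\setminus B(v,1)$. The probability that $A$ contains at most $k-1$ points of $V_t$ is at most $\e^{\lambda\theta x^d}q(t)$, and similarly for $t'$. Independently, $L$ contains at most $k-1$ points of $V_t$ with probability at most $2^{k-1}\e^{-\lambda\psi(x)/2}$. By~\eqref{eq:delta}, the two integrands are therefore at most $q(t)$ and $q(t')$, respectively, times $2^{k-1}\e^{-\theta_{d-1}|y|/8}$. This proves the bound for $F'$ and allows dominated convergence for $F$.

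Fix $y$. Then $\lambda x^d\to0$, so $A$ contains at most $k-1$ points of $V_t$ with probability $(1+o(1))q(t)$. Given this, with probability $1-o(1)$ it contains exactly $k-1$ points and all of them lie in $B(u,1)$. In that case $F$ requires $L$ to be empty, which has probability $\e^{-\theta_{d-1}|y|}+o(1)$. Integrating over $y$ finishes the proof.
\end{proof}

\section{The sea and the giant \texorpdfstring{$k$}{k}-connected subgraph}\label{sec:sea}

In this section and the next, $b=o(\ell)$. We consider times $t_0$ and $T$ with
\begin{equation}\label{eq:range}
(1-\eta)t_*\le t_0\le n\ell^2,\qquad 2t_0\le T\le\min\{t_0\e^{\sqrt{\lambda_0}},\,n\ell^5\},\qquad\text{where }\lambda_0=\lambda(t_0).
\end{equation}
All estimates are uniform in $t_0$ and $T$. A cell is \emph{full} if it contains at least $M'$ points of $V_{t_0}$. Let $\cP$ be the event that
\begin{itemize}
\item every $*$-connected family of $m\ge\ell$ cells contains at most $m/2$ non-full cells, and
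\item every ball of radius $3R$ contains at most $\ell^{2d+7}$ points of $V_T$.
\end{itemize}
There are at most $n\e^{O(m)}$ $*$-connected families of $m$ cells. By Chernoff's bound, any given $\lceil m/2\rceil$ cells are all non-full with probability $\e^{-\Omega(\lambda_0m)}$. The second condition also follows from Chernoff's bound. As $\lambda_0\to\infty$, we get $\bbP(\cP)\ge1-n^{-10}$. The deterministic statements below assume $\cP$.

A \emph{cluster} is a maximal $*$-connected family of non-full cells. It has fewer than $\ell$ cells, so we may view it in $\mathbb R^d$. The complement of a cluster $A$ has one large connected component, the \emph{exterior} of $A$. All other cells form the \emph{hull} of $A$. If $|A|=j$, the hull lies in a cube of side $js$, so it has at most $j^d$ cells and diameter at most $j$. Let $\partial A$ be the family of exterior cells touching $A$. These cells are full, and $\partial A$ is connected by Lemma~\ref{lem:kesten}.

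The \emph{sea} consists of the cells that lie in no hull; all of them are full. Let $K=\lceil5\theta(2/s_0)^d\rceil$. A \emph{shore cell} is a cell joined to the sea by a link-path of full cells with at most $K^d$ steps. In particular, sea cells are shore cells. A location is \emph{coastal} if it is docked to the family of shore cells.

\begin{lemma}\label{lem:sea}
\begin{enumerate}[(a)]
\item Every connected family of cells outside the sea lies in a single hull.
\item Let $\cD$ be a connected family that contains a sea cell. There is a link-connected family $\cD^\sharp$ of $O(|\cD|+\ell)$ shore cells, all within distance $2\ell$ of $\cD$, that contains the sea cells of $\cD$ and to which every coastal location in a cell of $\cD$ is docked.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), let $U$ be the family, and let $A$ have the largest hull among the clusters whose hull meets $U$. If $U$ leaves this hull, it contains a cell $p\in\partial A$. Then $p$ lies in the hull of another cluster $A'$. The cells in $A$ or touching $A$ form a connected family that avoids $A'$ and contains $p$. Hence they lie in the hull of $A'$. It follows that the exterior of $A'$ is contained in the exterior of $A$. So the hull of $A'$ is strictly larger than that of $A$, a contradiction.

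For (b), we use the standard method of detouring around clusters. Let $\cD^+$ be the connected family of all cells within distance $K^d+2$ of $\cD$, so $|\cD^+|=O(|\cD|)$. Take two sea cells of $\cD^+$ and follow a face-connected path in $\cD^+$ from the first to the second. As long as we use only full cells, we stay in the exterior of every cluster, and hence in the sea. When we are about to enter a cluster $A$, we are in $\partial A$. The cell following the last visit of the path to $A$ is also in $\partial A$, because the path ends in the exterior of $A$. We move to this cell within $\partial A$ and continue.

Thus the sea cells of $\cD^+$ can be connected in the sea using only cells that are in $\cD^+$ or touch a cluster meeting $\cD^+$. The union of $\cD^+$ and these clusters is $*$-connected. By $\cP$ it has at most $\max\{\ell,2|\cD^+|\}$ cells. Finally, for every shore cell linked to a cell of $\cD$, add a link-path of full cells with at most $K^d$ steps to the sea. These paths lie in $\cD^+$.
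\end{proof}

By (a), any $\ell$ consecutive cells in a row include a sea cell. So the sea has $\Omega(n/\ell)$ cells. The proof of (b), applied to the whole torus, shows that the sea is connected. Hence the shore cells form a link-connected family.

Call a location $v$ \emph{encircled} if, for some $j\in[K,\ell]$, the ball $B(v,j+3)$ contains a $*$-connected family of $j$ non-full cells. Let $D(v)$ be the total volume of the non-full cells contained in $B(v,K+5)$. We say that $v$ is
\begin{itemize}
\item \emph{unsafe} if it is encircled or $D(v)\ge(1-\eta)\theta$, and \emph{safe} otherwise;
\item \emph{deep} if it is encircled or $D(v)\ge(1+4\eta)\theta$.
\end{itemize}
If $v\in V_{t_0}$, we ignore $v$ when deciding fullness in these two definitions. This makes the properties local, and it can only make them easier to satisfy.

\begin{lemma}\label{lem:safe}
\begin{enumerate}[(a)]
\item The Poisson probabilities of being unsafe and of being deep are at most $\e^{-(1-2\eta)\theta\lambda_0}$ and $\e^{-(1+3\eta)\theta\lambda_0}$, respectively.
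\item Every safe location is coastal.
\item If $v$ is neither coastal nor deep, then every location in $B(v,3)\setminus B(v,\delta)$ is coastal.
\end{enumerate}
\end{lemma}

\begin{proof}
In the Poisson model, cells are independently non-full with probability at most $\e^{-(1-\eta/2)\lambda_0s^d}$. Since $Ks^d\ge5\theta$, a location is encircled with probability at most
\[\sum_{j\ge K}\e^{O(j)}\e^{-(1-\eta/2)j\lambda_0s^d}\le\e^{-2\theta\lambda_0}.\]
The ball $B(v,K+5)$ contains boundedly many cells, so $\bbP(D(v)\ge y)=O(\e^{-(1-\eta/2)\lambda_0y})$. This proves (a).

Suppose that $v$ is not encircled and that $z\in B(v,3)$ is not coastal. Let $U_m$ be the family of cells reachable from the cell of $z$ in at most $m$ link steps, each step ending in a full cell. As $z$ is not coastal, $U_{K^d+1}$ contains no sea cell. So no cell of $U(z):=U_{K^d}$ is linked to a sea cell.

The segment between the centres of two linked cells of $U(z)$ meets no sea cell, since such a cell would be linked to one of the two. By Lemma~\ref{lem:sea}(a), $U(z)$ lies in a single hull. This hull meets $B(v,3)$ and $v$ is not encircled, so its cluster has fewer than $K$ cells. Hence $U(z)$ lies in $B(v,K+3)$ and has at most $K^d$ cells. The sequence $(U_m)$ must therefore have stabilised by step $K^d$. In other words, every cell outside $U(z)$ that is linked to a cell of $U(z)$ is non-full.

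If $v$ is not coastal, Lemma~\ref{lem:vol} applied to the union of the cells in $U(v)$ gives $D(v)\ge\theta\rho^d\ge(1-\eta)\theta$. This proves (b). If in addition some $z\in B(v,3)\setminus B(v,\delta)$ is not coastal, apply the lemma to $U(v)\cup U(z)$. It gives $D(v)\ge\theta\rho^d+c_0\ge(1+4\eta)\theta$, which proves (c).
\end{proof}

For any $t$, call a vertex \emph{$t$-good} if it lies in a $k$-connected subgraph of $G_t$ with at least $\sqrt n$ vertices. Let $C_t$ be the set of $t$-good vertices. This definition does not involve the cells, and $C_t$ increases with $t$.

\begin{lemma}\label{lem:good}
Let $t\in[t_0,T]$.
\begin{enumerate}[(a)]
\item Every connected subgraph of $G_T$ without coastal vertices has Euclidean diameter at most $\ell$.
\item The graph $G(C_t)$ is $k$-connected. The set $C_t$ contains all coastal points of $V_t$ and all points of $V_t$ with at least $k$ neighbours in $C_t$.
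\item Let $t_1\le t\le t_2$. If $v\in V_t$ is neither $t$-good nor $t$-low, then $v$ is deep or satisfies $F(t_1,t_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If an edge, viewed as a segment, meets a sea cell, then one of its ends is within distance $1/2$ of that cell and is coastal. So (a) follows from Lemma~\ref{lem:sea}(a).

By Lemma~\ref{lem:assemble}(a), the coastal points of $V_t$ induce a $k$-connected graph, and there are more than $\sqrt n$ of them. Any $k$-connected subgraph with at least $\sqrt n$ vertices has at least $k$ coastal vertices. Otherwise, deleting them would leave a connected graph that contradicts (a) and $\cP$. Two $k$-connected graphs with $k$ common vertices have a $k$-connected union. Adding a vertex with $k$ neighbours also preserves $k$-connectivity. This proves (b).

For (c), suppose that $v$ is not deep. It is not coastal, so by Lemma~\ref{lem:safe}(c) all vertices in $B(v,3)\setminus B(v,\delta)$ are $t$-good. By (b), $v$ has a neighbour that is not $t$-good. Let $u$ be the farthest one, and let $x=\dist(u,v)\le\delta$. All points of $V_t$ in $B(v,2)\setminus B(v,x)$ are $t$-good. By (b), each of $u$ and $v$ has at most $k-1$ neighbours among them. Hence $u$ witnesses $F(t_1,t_2)$.
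\end{proof}

\section{Hitting times for a sub-logarithmic number of choices}\label{sec:skeleton}

We keep the setting~\eqref{eq:range}. A batch among the first $T$ is \emph{hard} if all its points are unsafe. Let $Z$ be the union of the hard batches. The \emph{window} of $z\in Z$ is the union of the cells that meet $B(z,R)$.

\subsection{Construction of the skeleton}

\begin{proposition}\label{prop:skeleton}
With probability $1-O(1/\lambda_0)$, the event $\cP$ holds and there are a link-connected family $\cK$ of shore cells (the \emph{skeleton}) and a subset of $V_{t_0}$ (the \emph{pillars}) with the following properties.
\begin{enumerate}[label=\textup{\textbf{S\arabic*}}]
\item\label{S1} The points of $Z$ are at distance more than $3R$ from each other. Every non-hard batch among the first $T$ has at most one point in the union of the windows.
\item\label{S2} Every non-hard batch among the first $T$ has a point docked to $\cK$.
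\item\label{S3} For every $z\in Z$, the window of $z$ contains a link-connected family $\cK_z\subseteq\cK$ to which every coastal location in $B(z,2\ell)$ is docked.
\item\label{S4} Every cell is joined to $\cK$ by a link-path with $O(\ell^2)$ steps.
\item\label{S5} Every cell of $\cK$ contains $M$ pillars, and all pillars lie in cells of $\cK$. The pillars belong to distinct non-hard batches. If a pillar lies outside the windows, then so does its entire batch.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $J=\lceil b\lambda_0^{-2/3}\rceil\le\ell$. Split the cells according to their first coordinate into $J$ consecutive \emph{slabs} of almost equal width. Put $p=n^{-0.9/b}\ge n^{-0.45}$. By Lemma~\ref{lem:safe}(a), the Poisson probability of being unsafe is at most $p$, and it tends to $0$.

We condition on the layers $V_{t_0}$ and $V_T\setminus V_{t_0}$. By Lemma~\ref{lem:transfer}(a), with probability $1-\tO(n^{-0.1})$ the event $\cP$ holds and, in each layer,
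\begin{enumerate}[(i)]
\item the proportion of unsafe points is at most $(1+n^{-0.1})p$;
\item for every $j\in[J]$, the proportion of points that are safe and lie in the first $j$ slabs is at least $j/(2J)$.
\end{enumerate}
We assume this. Only the partition into batches remains random. Since $\lambda_0=\tO(1)$, failure probabilities of the form $n^{-\Omega(1)}$ are negligible.

\head{Step 1: Hard batches are far apart.} The expected number of hard batches is $O(Tp^b)=\tO(n^{0.1})$. So we may assume that $|Z|\le n^{0.2}$.

Fix a set $I\subseteq[T]$ of size one or two. First reveal the points of the batches indexed by $I$, one at a time. Then go through all points of $V_T$ within distance $R+1$ of these points. For each one whose batch is still unknown, reveal the other members of its batch, one at a time. Call it a \emph{collision} if a point drawn in either stage is within distance $3R$ of a point revealed earlier.

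By $\cP$, there are $\tO(1)$ draws. Each is uniform among the unrevealed points of its layer. So each draw is a collision with conditional probability $\tO(1/n)$, and each draw in the first stage is unsafe with conditional probability at most $(1+2n^{-0.1})p$. The probability that the batches in $I$ are hard and a collision occurs is therefore $\tO(p^{|I|b-1}/n)$. Summing over $I$ gives
\[\tO\big(Tp^{b-1}/n+T^2p^{2b-1}/n\big)=\tO(n^{-0.35}).\]
We may thus assume that no set of one or two hard batches produces a collision. This gives~\ref{S1}. Call a batch among the first $T$ \emph{reserved} if it has a point in a window. The absence of collisions also shows that
\begin{equation}\label{eq:reserved}
\text{every cell outside the windows contains at most one point of a reserved batch.}
\end{equation}

\head{Step 2: The skeleton.} For every $j\in[J]$, take the first cross-section of slab $j$. Take also the rows of cells that cross slab $j$ parallel to the first axis and whose other coordinates, counted in cells, are multiples of $j^2$. Together these cells form a connected \emph{mesh}, which contains the whole first slab. Since $\sum_jj^{-2}<\infty$, the number of cells in the mesh is
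\[O(n/J+Jn^{1-1/d})=O(n/J)=O(t_0\lambda_0^{-1/3}).\]
Every cell of slab $j$ is joined to the mesh by a face-connected path of at most $dj^2$ cells.

In each non-hard batch, choose a safe point whose slab has the smallest possible index. If this index is larger than $1$, join the cell of the point to the mesh by such a path. This can only happen if $J\ge2$, in which case $b/J\ge\lambda_0^{2/3}/2$. By (ii), a batch has no safe point in the first $j$ slabs with probability at most $(1-j/(2J))^b\le\exp(-j\lambda_0^{2/3}/4)$. By~\eqref{eq:range}, the expected total length of the paths is at most
\[T\sum_{j\ge1}d(j+1)^2\exp(-j\lambda_0^{2/3}/4)\le t_0\lambda_0^{-2}.\]
So with probability at least $1-1/\lambda_0$, the total length is at most $t_0/\lambda_0$.

For $z\in Z$, let $\cD_z$ be the family of cells that meet $B(z,2\ell)$, and join it to the mesh by one more path. Let $\cD$ be the union of the mesh, all paths and all families $\cD_z$. It is connected and has $O(t_0\lambda_0^{-1/3})$ cells. Using Lemma~\ref{lem:sea}(b), set
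\[\cK_z=\cD_z^\sharp\qquad\text{and}\qquad\cK=\cD^\sharp\cup\bigcup_{z\in Z}\cK_z.\]
Each $\cD_z$ contains a sea cell, which belongs to both $\cK_z$ and $\cD^\sharp$. So $\cK$ is link-connected. Also $|\cK|\le\gamma t_0$, where $\gamma=\lambda_0^{-1/4}$. Properties~\ref{S2} and~\ref{S3} hold by construction and Lemma~\ref{lem:safe}(b). Property~\ref{S4} holds because every cell is within $O(J^2)$ steps of a row of the mesh, and any $\ell$ consecutive cells of that row include a sea cell.

\head{Step 3: The pillars.} Designate $M'$ points of $V_{t_0}$ in every full cell, by a rule that depends only on the layers. We claim that the following holds with probability $1-O(1/n)$.
\begin{quote}
If a family $\cA$ of $a$ full cells is contained in a link-connected family of at most $\gamma t_0$ cells, then its designated points belong to at least $(M+1)a$ batches.
\end{quote}

To count such families, walk around a spanning tree of the larger family and list the cells of $\cA$ in order of first visit. Then $\cA$ is determined by its first cell and by $a-1$ displacement vectors in $\mathbb Z^d$ of total $\ell_1$-norm $O(\gamma t_0)$. As $a\le\gamma t_0$, the number of possibilities is at most
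\[O(n)\cdot2^{da}\binom{O(\gamma t_0)+da}{da}\le n\Big(\frac{C\gamma t_0}{a}\Big)^{da}\]
for a constant $C$.

Now fix $\cA$ and reveal the batches of its $M'a$ designated points one by one. While fewer than $(M+1)a$ batches have appeared, the next point repeats a batch with probability at most
\[\frac{(M+1)ab}{bt_0-M'a}\le\frac{2(M+1)a}{t_0}.\]
If the claim fails for $\cA$, there are at least $(M'-M-1)a=(d+3)a$ repetitions. Since $\gamma\to0$, the total failure probability is at most
\[\sum_{1\le a\le\gamma t_0}n\Big(\frac{C\gamma t_0}{a}\Big)^{da}\,2^{M'a}\Big(\frac{2(M+1)a}{t_0}\Big)^{(d+3)a}\le n\sum_{1\le a\le\gamma t_0}\Big(\frac a{t_0}\Big)^{3a}=O(nt_0^{-3}).\]
This proves the claim.

By the claim and~\eqref{eq:reserved}, any $a$ cells of $\cK$ outside the windows contain points of $V_{t_0}$ from at least $Ma$ unreserved batches. Hall's theorem then provides $M$ pillars in each of these cells, all from distinct unreserved batches. In each cell of $\cK$ inside a window, take any $M$ points of $V_{t_0}\setminus Z$. By~\ref{S1} they belong to distinct non-hard reserved batches. This gives~\ref{S5}.
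\end{proof}

\subsection{Attaching the hard batches}

Assume the conclusion of Proposition~\ref{prop:skeleton}. A \emph{gadget at $z\in Z$} is a set $\Gamma\subseteq V_T\cap B(z,2\ell)$. We call it
\begin{itemize}
\item \emph{attached} if, after the deletion of any $k-1$ or fewer points, every surviving point of $\Gamma$ is connected within $\Gamma$ to a surviving coastal point;
\item \emph{traversable} if all its points are coastal, or if $G(\Gamma)$ has a path with two distinct coastal ends whose interior consists exactly of the non-coastal points of $\Gamma$.
\end{itemize}
Suppose that we pick one point $z$ from each of some hard batches, and one gadget at each of these points. By~\ref{S1} and~\ref{S5},
\begin{equation}\label{eq:distinct}
\text{the union of these gadgets and the pillars contains at most one point of every batch.}
\end{equation}
Moreover, the only points of $Z$ in this union are among those picked.

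\begin{lemma}\label{lem:gadgets}
Let $\cK'\supseteq\cK$ be link-connected. Let $S$ be the union of the pillars, gadgets at distinct points of $Z$, and finitely many points docked to $\cK'$. Suppose that every cell of $\cK'\setminus\cK$ contains $M$ points of $S$ outside the gadgets. If all gadgets are attached, then $G(S)$ is $k$-connected. If all gadgets are traversable, then $G(S)$ is Hamiltonian.
\end{lemma}

\begin{proof}
Pillars are coastal, and the coastal points of a gadget at $z$ are docked to $\cK_z$. By Lemma~\ref{lem:assemble}(a), removing the non-coastal gadget points from $S$ leaves a $k$-connected graph. The first statement follows.

For the second, let the $P_i$ be the paths provided by the gadgets. For a gadget at $z$, choose the corresponding link-path $Q_i$ inside $\cK_z$. These link-paths are disjoint because the windows are. In each cell, at most two pillars lie on the paths $P_i$, and $M-2\ge2\Delta+4$. So Lemma~\ref{lem:assemble}(b) applies.
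\end{proof}

\begin{lemma}\label{lem:exist}
Let $t\in[t_0,T]$, and let $z\in Z$ be $t$-good. There is an attached gadget at $z$ that contains $z$ and lies in $V_t$. If $k=2$, there is also a traversable one.
\end{lemma}

\begin{proof}
If $z$ is coastal, take $\{z\}$. Otherwise, let $W$ be the component of $z$ in the graph induced by the non-coastal points of $C_t$. Let $\Gamma$ consist of $W$ and its neighbours in $C_t$. These neighbours are coastal, and $\Gamma\subseteq B(z,\ell+1)$ by Lemma~\ref{lem:good}(a). After deleting $k-1$ points, every surviving point of $W$ has a path in $G(C_t)$ to a coastal point. Up to its first coastal point, this path stays in $\Gamma$. So $\Gamma$ is attached.

If $k=2$, Menger's theorem gives two paths in $G(C_t)$ from $z$ to the set of coastal points that share only $z$. Stop each at its first coastal point. Their union is a traversable gadget.
\end{proof}

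\begin{proof}[Proof of Theorem~\ref{thm:2}(a)]
We treat both properties together, with $k=2$ for Hamiltonicity. Call $t$ \emph{feasible} if each of the first $t$ batches contains a $t$-good vertex. Call it \emph{successful} if these batches have a transversal with the required property.

Under the conclusion of Proposition~\ref{prop:skeleton}, every feasible $t\in[t_0,T]$ is successful. Indeed, pick a $t$-good point in each hard batch among the first $t$, and take the gadgets from Lemma~\ref{lem:exist} and the pillars. By~\eqref{eq:distinct} and~\ref{S2}, this set extends to a transversal by points docked to $\cK$. Now apply Lemma~\ref{lem:gadgets}.

Let $t_1=(1+5\eta)t_*$. We first show that whp every $t\ge t_1$ is successful. Consider $t_0=2^jt_1\le n\ell^2$ with $j\ge0$, and $T=2t_0$. By Lemma~\ref{lem:safe}(a), being unsafe has Poisson probability at most $n^{-(1+2\eta)/b}$. By Lemma~\ref{lem:transfer}(a), there is no hard batch with probability $1-\tO(n^{-2\eta})$. In that case every $t\in[t_0,T]$ is feasible. There are $O(\log\ell)$ values of $j$, and the failure probabilities in Proposition~\ref{prop:skeleton} sum to $O(1/\lambda_*)=o(1)$. This covers $t\in[t_1,n\ell^2]$. Whp every cell contains at least $M$ of the points $X_{i,1}$ with $i\le n\ell^2$. By Lemma~\ref{lem:assemble}, all later times are then successful too.

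In particular, whp $t_-<\sigma\le t_1$, by Lemma~\ref{lem:lower}. As $\eta$ can be arbitrarily small, this proves the asymptotic formula for $\sigma$. Also, $\sigma$ is feasible, since a subgraph that meets $\sigma$ batches has at least $\sigma\ge\sqrt n$ vertices.

Suppose that $t-1$ is feasible and $t$ is not. Then $\cB_t$ is the only one of the first $t$ batches without a $t$-good vertex. These $t$ batches are exchangeable, so this event has probability at most $1/t$. Hence it occurs for some $t\in[(1-\eta)t_*,t_1]$ with probability at most $\log\frac{1+5\eta}{1-\eta}+o(1)\le7\eta$. If it does not occur, every $t\in[\sigma,t_1]$ is feasible. Proposition~\ref{prop:skeleton} with $t_0=(1-\eta)t_*$ and $T=2t_0$ then shows that whp all these times are successful.

So the statement fails with probability at most $7\eta+o(1)$. Letting $\eta\to0$ finishes the proof.
\end{proof}

\section{The critical window and the degree condition}\label{sec:window}

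In Sections~\ref{sec:late} and~\ref{sec:race} we assume that $b=O(\ell^{1-1/d})$, that is, $\kappa=O(1)$. We set $t_0=(1-\eta)t_*$ and $T=n\ell^5$. Then $\lambda_0=\Omega(\ell^{1/d})$ and $T/t_0=O(\ell^6)$, so~\eqref{eq:range} holds. For $t=(1+o(1))t_*$, Lemma~\ref{lem:safe}(a) shows that being deep has Poisson probability at most
\begin{equation}\label{eq:deep}
\e^{-(1+\eta)\theta\lambda_*}=o(\lambda_*^{1-d}q(t)).
\end{equation}
Note also that $(1+O(\lambda_*^{1-d}))^b=O(1)$.

\subsection{A single choice set}\label{sec:late}

Call a point \emph{supported} if it is coastal or has at least $k$ coastal neighbours in $V_{t_-}$.

\begin{lemma}\label{lem:late}
Whp each of the following holds.
\begin{enumerate}[(a)]
\item Each of the first $t_-$ batches contains a $t_+$-good vertex.
\item Every batch $\cB_i$ with $t_-<i\le T$ contains a point $v$ that either is coastal, or is not deep and has $k$ supported neighbours in $V_{i-1}\cap V_{t_+}$.
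\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:good}(c), a vertex of $G_{t_+}$ that is not $t_+$-good is $t_+$-low, is deep, or satisfies $F(t_+,t_+)$. By Lemma~\ref{lem:pairs} and~\eqref{eq:deep}, the Poisson probability of this is $(1+O(\lambda_*^{1-d}))q(t_+)$. As $t_*q(t_+)^b\to0$, Lemma~\ref{lem:transfer} gives (a).

For (b), let $t'=t_-$ if $i\le t_+$, and $t'=t_+$ otherwise. Suppose that $v\in\cB_i$ is not coastal, not deep and not $t'$-low, but has fewer than $k$ supported neighbours in $V_{t'}$. Let $u$ be its farthest unsupported neighbour in $V_{t'}$. By Lemma~\ref{lem:safe}(c), $x=\dist(u,v)\le\delta$ and all locations in $B(u,1)\setminus B(v,1)$ are coastal. So this region contains at most $k-1$ points of $V_{t_-}$. The points of $V_{t'}$ in $B(v,1)\setminus B(v,x)$ are supported, so there are at most $k-1$ of them. Hence $v$ satisfies $F'(t_-,t')$.

Thus, if (b) fails for $\cB_i$, each of its points is deep, is $t'$-low, or satisfies $F'(t_-,t')$. This property has Poisson probability $(1+O(\lambda_*^{1-d}))q(t')$. By~\eqref{eq:times},
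\[(t_+-t_-)q(t_-)^b+Tq(t_+)^b=O\big((\log\ell)^2\ell^{-1/2}+\ell^6\e^{-(\log\ell)^2}\big)=o(1),\]
so Lemma~\ref{lem:transfer} gives (b).
\end{proof}

By Lemma~\ref{lem:good}(b), the point $v$ in (b) is $i$-good. Together with Lemma~\ref{lem:lower}, this shows that whp
\begin{equation}\label{eq:early}
t_-<\tau\le\sigma\le t_+,\quad\text{and every $\cB_i$ with $t_-<i\le T$ contains an $i$-good vertex.}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:2}(b)]
Again $k=2$ in the case of Hamiltonicity. Assume~\eqref{eq:early} and the conclusions of Proposition~\ref{prop:skeleton} and Lemma~\ref{lem:late}. We construct $CS$ in three stages.

\head{Stage 1: Hard batches.} In each hard batch $\cB_i$ with $i\le\sigma$, pick a $\sigma$-good point and a gadget in $V_\sigma$ from Lemma~\ref{lem:exist}. In each hard batch with $i>\sigma$, pick the point $v$ from Lemma~\ref{lem:late}(b). If $v$ is coastal, its gadget is $\Gamma=\{v\}$. Otherwise, $\Gamma$ consists of $v$, its $k$ supported neighbours $u_1,\dots,u_k$, and $k$ coastal neighbours in $V_{t_-}$ of each non-coastal $u_j$.

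We check that $\Gamma\cap V_t$ is attached for every $t\ge\sigma$, and traversable if $k=2$. Every non-coastal $u_j$ has $k$ coastal neighbours in $\Gamma\cap V_t$. If $v\in V_t$, then all $u_j$ are in $V_t$ too. Hence $\Gamma\cap V_t$ is attached.

Now let $k=2$. By Lemma~\ref{lem:safe}(c), the non-coastal points of $\Gamma$ lie in $B(v,\delta)$ and so are pairwise adjacent. If $v\in V_t$, start from the path $u_1vu_2$. Otherwise, start from a path through those non-coastal $u_j$ that are in $V_t$, if there are any. Extend the path by a coastal neighbour at each non-coastal end. Each such end has two coastal neighbours available, so the two new ends can be made distinct. Hence $\Gamma\cap V_t$ is traversable.

Put all gadgets and all pillars into $CS$. This is consistent by~\eqref{eq:distinct}. It uses all hard batches, and every other batch it uses has index at most $t_+<2t_*$.

\head{Stage 2: The other batches up to time $T$.} From each unused batch with index at most $2t_*$, take a point docked to $\cK$, using~\ref{S2}. Declare the cells of $\cK$ \emph{established}. Now process the non-hard batches $\cB_i$ with $2t_*<i\le T$ in order. If $X_{i,1}$ is docked to the established cells, choose it. Otherwise, choose a point docked to $\cK$. A cell becomes established once it contains $M$ points chosen by the first rule. The established cells always form a link-connected family.

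Divide $(2t_*,T]$ into $\Theta(\ell^3)$ intervals of length $n\ell^2$. By Chernoff's bound, whp every cell receives more than $M$ points $X_{i,1}$ during every interval. By~\ref{S1}, at most one of them belongs to a hard batch. So each interval establishes all cells linked to a previously established cell. By~\ref{S4}, all cells are established at time $T$.

\head{Stage 3: After time $T$.} Choose $X_{i,1}$ for every $i>T$.

\medskip
For every $t\ge\sigma$, Lemma~\ref{lem:gadgets} applies to $S=\mathbf X_t(CS)$, with the gadgets restricted to $V_t$ and with $\cK'$ the family of cells established at time $t$.
\end{proof}

\subsection{The last obstruction}\label{sec:race}

\begin{proposition}\label{prop:race}
If $\kappa$ converges to a finite limit, then $\bbP(\tau=\sigma)=\e^{-\kappa}+o(1)$.
\end{proposition}

\begin{proof}
Call the first $t_-$ batches \emph{early}. A batch is \emph{stuck at time $t$} if it is not $t$-low but contains no $t$-good vertex. Let $\xi$ be the first $t\ge t_-$ such that no early batch is stuck at any time in $[t,t_+]$.

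By~\eqref{eq:early} and Lemma~\ref{lem:good}(b), whp $\tau$ is the first time $t\ge t_-$ at which no early batch is $t$-low. Likewise, whp $\sigma$ is the first such time at which every early batch contains a $t$-good vertex. Both conditions persist once they hold. So whp $\sigma=\max\{\tau,\xi\}$. We claim that, for all fixed $x,y\in\mathbb R$,
\begin{equation}\label{eq:joint}
\bbP\big(\tau\le t(x),\ \xi\le t(y)\big)=\exp\big(-\e^{-x}-(\e^\kappa-1)\e^{-y}\big)+o(1).
\end{equation}

Up to an error of $o(1)$, the left-hand side is the probability that no early batch satisfies the following condition $E$: the batch is $t(x)$-low, or it is stuck at some time in $[t(y),t_+]$. We place $E$ between two conditions defined by local properties. Call a location \emph{exceptional} if it is deep or satisfies $F(t(y),t_+)$.
\begin{itemize}
\item A batch satisfies $E^+$ if it is $t(x)$-low, or if each of its points is $t(y)$-low or exceptional and at least one is exceptional.
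\item A batch satisfies $E^-$ if it is $t(x)$-low, or if each of its points is $t(y)$-low or $t(y)$-twinned and at least one is $t(y)$-twinned.
\end{itemize}
By~\eqref{eq:blocked}, $E^-$ implies $E$. On $\cP$, Lemma~\ref{lem:good}(c) shows that $E$ implies $E^+$.

Write $q_x=q(t(x))$ and $q_y=q(t(y))$. By Lemma~\ref{lem:pairs} and~\eqref{eq:deep}, being exceptional and being $t(y)$-twinned both have Poisson probability $(\alpha+o(1))\lambda_*^{1-d}q_y$. In the notation of Lemma~\ref{lem:transfer}(b),
\[p_{E^+}\le q_x^b+\big((1+(\alpha+o(1))\lambda_*^{1-d})^b-1\big)q_y^b=\frac{\e^{-x}+(\e^\kappa-1)\e^{-y}+o(1)}{t_*}.\]

The probabilities of the two alternatives in $E^-$ add up to the same asymptotic expression, because a twinned point is not low. If $y\le x$, these alternatives are disjoint. Suppose that $x<y$. A $t(y)$-twinned location is $t(x)$-low only if one of its $k$ neighbours arrives after time $t(x)$. By~\eqref{eq:times}, in the Poisson model this has conditional probability $O(1/\ell)$. So the two alternatives overlap with probability $O(b\lambda_*^{1-d}q_x^b/\ell)=o(1/t_*)$.

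Thus $t_*p_{E^+}$ and $t_*p_{E^-}$ have the same limit. Lemma~\ref{lem:transfer}(b) applies with $\pi_0=(1+O(\lambda_*^{1-d}))\max\{q_x,q_y\}$, and it gives~\eqref{eq:joint}.

By~\eqref{eq:joint}, the variables $t_*q(\tau)^b$ and $t_*q(\xi)^b$ converge jointly to independent exponential variables with rates $1$ and $\e^{\lim\kappa}-1$. A variable of rate $0$ is understood to be infinite. As $q$ is strictly decreasing,
\[\bbP(\xi\le\tau)=\frac{1}{1+(\e^\kappa-1)}+o(1)=\e^{-\kappa}+o(1).\qedhere\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:1}}

Event (c) implies (b), and (b) implies (a). This also holds for Hamiltonicity. By passing to subsequences, we may assume that $\kappa$ and $b/\ell$ have limits in $[0,\infty]$. If the limit of $\kappa$ is finite, the theorem follows from Proposition~\ref{prop:race} and Theorem~\ref{thm:2}(b).

Suppose that $\kappa\to\infty$. It suffices to find a time $t_1$ such that whp $\tau\le t_1<\sigma$. Call a batch \emph{blocked} if each of its points is $t_1$-low or $t_1$-twinned. By~\eqref{eq:blocked}, if $\cB_i$ is blocked, then $\sigma$ does not lie between $\max\{i,k+2\}$ and $t_1$.

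\head{Case 1: $b/\ell\to0$.} Let $x=\min\{\kappa/2,\log\ell\}$ and $t_1=t(x)$. Then $t_1q(t_1)^b\to0$, so whp $\tau\le t_1$ by Lemma~\ref{lem:transfer}. By Lemma~\ref{lem:pairs}, the Poisson probability $\pi$ of being $t_1$-low or $t_1$-twinned satisfies
\[t_*\pi^b=\exp\big(-x+(1+o(1))\kappa\big)\to\infty.\]
So whp one of the first $t_*/2$ batches is blocked. Also $\sigma\ge\tau>t_*/2$ whp, by Lemma~\ref{lem:lower}. Hence whp $\sigma>t_1$.

\head{Case 2: $b/\ell\to\beta\in(0,\infty)$.} As a function of the density $\lambda$, the probability of being low is continuous and strictly decreasing from $1$ to $0$. The probability~\eqref{eq:twin} is continuous and positive. So there is a constant density $\mu$ at which being low has probability less than $\e^{-1/\beta}$, while being low or twinned has probability $\pi\in(\e^{-1/\beta},1)$.

Set $t_1=\mu n/b$. For some constant $c\in(0,1)$, we have $q(t_1)^b\le n^{-1-c}$ and $\pi^b\ge n^{-1+c}$. By Lemma~\ref{lem:transfer}, whp $\tau\le t_1$ and one of the first $n^{1-c/2}$ batches is blocked. Whp all points of $\cB_1$ are isolated at time $n^{1-c/2}$. Hence whp $\sigma>t_1$.

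\head{Case 3: $b/\ell\to\infty$ and $b\le n^{1/3}$.} Set $t_1=n/(4\theta b)$. By Lemma~\ref{lem:transfer}(a), whp the proportion of $t_1$-low points in $V_{t_1}$ is at most $1-c$, for a constant $c>0$. Since $t_1(1-c)^b\to0$, whp $\tau\le t_1$.

Let $m=\lceil10\ell\rceil$. The expected number of trees on $m$ vertices in $G_{t_1}$ is at most
\[\binom{bt_1}{m}m^{m-2}\Big(\frac\theta n\Big)^{m-1}\le\frac n\theta\Big(\frac\e4\Big)^m=o(1).\]
So whp $\sigma\notin[m,t_1]$. The points of $\cB_1$ are all isolated in $G_m$ with probability $1-O(b^2m/n)=1-o(1)$. Hence whp $\sigma>t_1$. \qed

\section{Concluding remarks}\label{sec:conclusion}

Theorem~\ref{thm:1} settles when the degree condition suffices for offline choice. The true hitting times remain open once $b=\Omega(\log(1/r))$, where $G_t$ has bounded mean degree at the relevant times. We expect that Theorem~\ref{thm:2}(a) does not extend to this whole range. The expected number of Hamiltonian transversals is at most
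\[b^t(t-1)!\,(\theta/n)^{t-1}=O\big(n(\theta\lambda(t)/\e)^t\big).\]
So for $t\gg\log(1/r)$, such a transversal requires mean degree at least $\e-o(1)$. On the other hand, the mean degree at the percolation threshold tends to $1$ as $d\to\infty$~\cite{Pen96}. This suggests that, in high dimension and for $b\ge C\log(1/r)$ with $C$ large, Hamiltonian transversals appear strictly later than $\sigma_{b,2}$. We have not proved this.

When $\kappa\to\infty$, the transversals in Theorem~\ref{thm:2}(a) may depend on $t$. It would be interesting to know from which time a single choice set can stay $k$-connected in this regime. The difficulty is that every new point then needs $k$ neighbours among the points chosen before it.

Finally, our constructions use the future of the process. They do not address the online version with $b\ge3$ choices, which is also part of the question in~\cite{IL25}.

\end{document}
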